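\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{Regular embeddings of complete bipartite graphs: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Jones showed that each orientably regular embedding of $K_{n,n}$ is an abelian covering, of an explicit kind, of a cartesian product of embeddings of prime power valency. We give a short proof of this theorem, using Sylow's theorems and a commutator calculation of It\^o. It involves no induction, no case distinctions and no knowledge of the prime power embeddings. It also identifies the canonical decomposition of each embedding, and leads to one enumeration formula for all $n$.
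\end{abstract}

\section{Introduction}

Among the arc-transitive graphs whose regular embeddings have been classified, the complete bipartite graphs $K_{n,n}$ have needed some of the longest arguments. Here an embedding in an oriented surface is called {\sl regular\/} if its orientation-preserving automorphisms permute the arcs transitively. The basic example, which exists for every $n$, is the standard embedding described by Biggs and White~\cite{BW}.

Nedela, \v Skoviera and Zlato\v s~\cite{NSZ} proved that there are no others when $n$ is prime, and Kwak and Kwon~\cite{KK} treated products of two primes. Jones, Nedela and \v Skoviera translated the problem into one about products of two cyclic groups~\cite{JNS1}, and solved it for odd prime powers~\cite{JNS2}; with Du and Kwak they dealt with the powers of $2$ in~\cite{DJKNS1, DJKNS2}. Jones~\cite[Theorem~4.1 and Corollary~4.2]{Jon} then completed the classification, by showing that two constructions produce all the regular embeddings from those of prime power valency. Later work includes a second treatment of the non-metacyclic $2$-groups involved~\cite{DJKNS3}, and results in which the symmetry between the two factors is dropped, such as those of Hu~\cite{Hu1, Hu2}. We know of no other proof of Jones's reduction theorem.

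The proof in~\cite[\S\S5--8]{Jon} uses Hall's theorems and a Sylow tower to split the relevant group $G$ into its Sylow subgroups, and determines how these can act on one another. Nonabelian Sylow subgroups are handled through the prime power classification and a description of their automorphisms. Abelian ones are handled through the Sylow subgroups of $GL_2(p)$, with a separate calculation for the prime $2$. The group is then reassembled by an induction on labelled directed graphs.

The purpose of this note is to prove the same theorem without any of these steps. We define the decomposition at the outset, by separating the primes which divide $|G:G'|$ from those which do not. The main observation is that each prime has a Sylow subgroup whose normaliser is generated by powers $x^k$ and $y^k$ of the two given generators of $G$, with the {\sl same\/} exponent $k$. The Frattini argument forces $k$ to be coprime to $|G:G'|$, and it follows that the primes of the first kind give a nilpotent subgroup $S$. The other primes give a subgroup $T$ of the abelian group $G'$, and a comparison of orders shows that $S$ acts diagonally on $T$.

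Several of the ingredients are classical, though we prove them all. That $G'$ is abelian is It\^o's theorem~\cite{Ito}, used in~\cite{Jon} to show that $G$ is solvable. The factorisation of Sylow subgroups and of their normalisers in a product of two groups goes back to Wielandt~\cite{Wie1, Wie2}; see~\cite[Ch.~1]{AFG} for a general account. What is new here is the way these facts are combined with the symmetry between $x$ and $y$.

The definitions and constructions, which are those of~\cite{JNS1, Jon}, are recalled in \S\S2--4, and the theorem is stated in \S4. Its entire proof is in \S5 and \S6. In \S7 we deduce a list of the embeddings without repetitions, and count them.

\section{Maps and isobicyclic triples}

All groups are finite, and we write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. A triple $(G,x,y)$ is {\sl $n$-isobicyclic\/} if the subgroups $X=\langle x\rangle$ and $Y=\langle y\rangle$ of $G$ have order $n$ and satisfy
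\[G=XY,\qquad X\cap Y=1,\]
and some automorphism $\alpha$ of $G$ interchanges $x$ and $y$. In particular $|G|=n^2$ and $G=YX$. An isomorphism of triples is a group isomorphism respecting the two named generators. The {\sl standard\/} triple is the one with $G=X\times Y$.

Such a triple defines a map: its edges are the elements of $G$, its vertices are the cosets $gX$ and $gY$, and the edges at each vertex are cyclically ordered by right multiplication by $x$ or $y$. The following result from~\cite{JNS1} (see also~\cite[\S2]{Jon}) is needed only to express our conclusions in terms of maps.

\begin{thm}\label{dictionary}
This construction gives a one-to-one correspondence between the isomorphism classes of $n$-isobicyclic triples and those of regular embeddings of $K_{n,n}$ in oriented surfaces. The standard triple corresponds to the standard embedding. \hfill$\square$
\end{thm}

\section{Prime power triples}

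For reference we record the $p^e$-isobicyclic triples, where $p$ is prime and $e\geq 1$, as found in~\cite{JNS2, DJKNS1, DJKNS2} and summarised in~\cite[\S3]{Jon}. This list plays no part in the proof of the main theorem, and will be used only to evaluate a coefficient in \S7.

Those with $G$ metacyclic have the form
\[G=\langle g,h\mid g^{p^e}=h^{p^e}=1,\ h^g=h^{1+p^f}\rangle,\qquad x=g^u,\quad y=g^uh,\eqno(3.1)\]
with $u$ coprime to $p$ and $1\leq f\leq e$, the value $f=1$ being omitted when $p=2$ and $e\geq 2$. Each permitted $f$ contributes $\phi(p^{e-f})$ isomorphism classes, where $\phi$ is Euler's function.

Non-metacyclic triples occur only for $p=2$ and $e\geq 2$. There is one class if $e=2$, and there are four if $e\geq 3$. Each of them satisfies a relation
\[[y,x]=x^jy^{-j}\quad\hbox{with}\quad j\equiv 2 \pmod 4.\eqno(3.2)\]

\section{Products of triples}

Both of the following constructions apply to maps as well as to triples, through Theorem~\ref{dictionary}.

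\medskip

\noindent{\bf Construction A\;} Suppose that $(S_i,x_i,y_i)$ is $s_i$-isobicyclic for $i=1,\ldots,r$, with the $s_i$ pairwise coprime. Their {\sl cartesian product\/} consists of the group $S_1\times\cdots\times S_r$ and the elements $(x_1,\ldots,x_r)$ and $(y_1,\ldots,y_r)$. It is $s_1\ldots s_r$-isobicyclic. We allow $r=0$, giving the trivial triple.

\medskip

\noindent{\bf Construction B\;} Suppose that $(S,x_S,y_S)$ is $s$-isobicyclic, and that $(T,x_T,y_T)$ is the standard $t$-isobicyclic triple, with $t$ coprime to $s$. An action of $S$ on $T$ by automorphisms is {\sl diagonal}, with {\sl eigenvalue\/} $\lambda\in{\bf Z}_t^*$, if
\[x_T^{x_S}=x_T,\qquad y_T^{x_S}=y_T^{\lambda},\qquad x_T^{y_S}=x_T^{\lambda},\qquad y_T^{y_S}=y_T.\eqno(4.1)\]
Given such an action, put $G=T\rtimes S$, $x=x_Sx_T$ and $y=y_Sy_T$. We call $(G,x,y)$ the {\sl semidirect product\/} of the two triples, with eigenvalue $\lambda$.

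This triple is $st$-isobicyclic. Indeed, $x$ and $y$ have order $st$, each being a product of commuting elements of orders $s$ and $t$. Projection onto $S$ shows that $\langle x\rangle\cap\langle y\rangle$ lies in $T$, hence in $\langle x_T\rangle\cap\langle y_T\rangle=1$, so $G=\langle x\rangle\langle y\rangle$ by counting. Finally, the automorphisms interchanging the generators of $S$ and of $T$ permute the relations $(4.1)$, so they combine to give $\alpha$. If $\cal S$ and $\cal T$ are the maps corresponding to the two factors, the map corresponding to $(G,x,y)$ is denoted by ${\cal T}:_{\lambda}{\cal S}$. It is a regular covering of $\cal S$ with abelian covering group $T$.

\medskip

We can now state Jones's theorem, in a form which specifies $t$. When $t=1$, the single element of ${\bf Z}_t$ is regarded as a unit.

\begin{thm}\label{main}
Let $(G,x,y)$ be $n$-isobicyclic, let $t$ be the largest divisor of $n$ coprime to $|G:G'|$, and let $s=n/t$, so that $s$ and $t$ are coprime. Then $(G,x,y)$ is isomorphic to a semidirect product of triples $(T,x_T,y_T)$ and $(S,x_S,y_S)$, as in Construction~B, in which
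\begin{itemize}
\item[\rm(i)] $(S,x_S,y_S)$ is a cartesian product of $p^e$-isobicyclic triples, one for each prime power $p^e$ in the factorisation of $s$;
\item[\rm(ii)] $(T,x_T,y_T)$ is standard and $t$-isobicyclic;
\item[\rm(iii)] the eigenvalue $\lambda$ is such that $\lambda-1$ is a unit in ${\bf Z}_t$.
\end{itemize}
\end{thm}

The proof is given in \S6. By Theorem~\ref{dictionary}, it yields the classification of the maps:

\begin{cor}
For any regular embedding $\cal M$ of $K_{n,n}$ there is a coprime factorisation $n=st$ such that
\[{\cal M}\cong{\cal T}:_{\lambda}({\cal S}_1\times\cdots\times{\cal S}_r),\]
where ${\cal S}_1,\ldots,{\cal S}_r$ are regular embeddings of the graphs $K_{p^e,p^e}$ for the prime powers $p^e$ in the factorisation of $s$, and $\cal T$ is the standard embedding of $K_{t,t}$. \hfill$\square$
\end{cor}

\section{Commutators and Sylow normalisers}

In this section and the next, $(G,x,y)$, $s$ and $t$ are as in Theorem~\ref{main}, and $X$, $Y$ and $\alpha$ are as in \S2. We begin with It\^o's theorem and his proof of it~\cite{Ito}.

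\begin{lemma}\label{ito}
The derived group $G'$ is abelian.
\end{lemma}

\noindent{\sl Proof.} Let $u,u_1\in X$ and $v,v_1\in Y$, and write $v^{u_1}=u_2v_2$ and $u^{v_1}=v_3u_3$ with $u_i\in X$ and $v_i\in Y$. Since $X$ and $Y$ are abelian,
\[[u,v]^{u_1}=[u,u_2v_2]=[u,v_2],\qquad [u,v]^{v_1}=[v_3u_3,v]=[u_3,v].\]
Thus the commutators $[u,v]$ generate a normal subgroup. The quotient is abelian, so this subgroup is $G'$. Conjugating once more gives
\[[u,v]^{u_1v_1}=[v_3u_3,v_2]=[u_3,v_2]=[u_3,u_2v_2]=[u,v]^{v_1u_1}.\]
Hence $[u,v]$ commutes with $u_1v_1u_1^{-1}v_1^{-1}=[u_1^{-1},v_1^{-1}]$, and so any two of these generators of $G'$ commute. \hfill$\square$

\medskip

For each prime $p$ dividing $n$, let $X_p$ and $Y_p$ be the Sylow $p$-subgroups of $X$ and $Y$, and put $G_p=X_pY_p$. The next result is the key to the theorem.

\begin{prop}\label{key}
Each $G_p$ is a Sylow $p$-subgroup of $G$, and is normalised by $x^t$ and $y^t$.
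\end{prop}

\noindent{\sl Proof.} Take a Sylow $p$-subgroup $P$ of $G$ containing $X_p$. By Sylow's theorems $Y_p\leq P^{uv}$ for some $u\in X$ and $v\in Y$. Then $P^u$ contains both $X_p$ and $Y_p$, and since $|X_pY_p|=|P|$ we have $G_p=P^u$.

Let $N=N_G(G_p)$, and consider any element $uv\in N$, with $u\in X$ and $v\in Y$. We have $X_p^v=X_p^{uv}\leq G_p$ and $Y_p^v=Y_p$, so $v\in N$, and hence also $u\in N$. Thus $N=(N\cap X)(N\cap Y)$. Now $\alpha$ preserves $G_p$, and therefore $N$, so it interchanges these two factors. It follows that
\[N=\langle x^k\rangle\langle y^k\rangle\]
for some divisor $k$ of $n$.

Since $G_p$ is a Sylow subgroup of the normal subgroup $G_pG'$, the Frattini argument gives $G=NG_pG'=NG'$. Every element of the abelian group $G/G'$ is therefore a $k$th power, so $k$ is coprime to $|G:G'|$. Hence $k$ divides $t$, and $x^t,y^t\in N$. \hfill$\square$

\section{The decomposition}

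\noindent{\sl Proof of Theorem~\ref{main}.} Write $x=x_Sx_T$, where $x_S$ and $x_T$ are powers of $x$ of orders $s$ and $t$, and similarly $y=y_Sy_T$. Then $\alpha$ interchanges $x_S$ with $y_S$, and $x_T$ with $y_T$.

\medskip

\noindent{\sl The subgroup $S$.} If $p$ divides $s$ then $G_p\subseteq\langle x^t\rangle\langle y^t\rangle$. By Proposition~\ref{key}, the groups $G_p$ and $G_q$ for distinct primes $p,q$ dividing $s$ therefore normalise each other, so $[G_p,G_q]\leq G_p\cap G_q=1$. These groups thus generate their direct product $S$, of order $s^2$. The components of $x_S$ and $y_S$ in $G_p$ generate $X_p$ and $Y_p$, and are interchanged by $\alpha$. Hence $(S,x_S,y_S)$ is a cartesian product as in~(i).

\medskip

\noindent{\sl The subgroup $T$.} Since $t$ is coprime to $|G:G'|$, the elements $x_T$ and $y_T$ lie in $G'$. By Lemma~\ref{ito} they generate a group $T=\langle x_T\rangle\times\langle y_T\rangle$ of order $t^2$, as in~(ii). Its index in the abelian group $G'$ is coprime to $t$, so $T=\{z\in G'\mid z^t=1\}$, and this is normal in $G$. Comparing orders, we have $G=T\rtimes S$.

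\medskip

\noindent{\sl The action.} The mappings $z\mapsto[z,x]$ and $z\mapsto[z,y]$ are endomorphisms of the abelian group $T$. Their kernels $C_T(x)$ and $C_T(y)$ contain $x_T$ and $y_T$ respectively, so their images $A$ and $B$ have order at most $t$. The subgroup $AB$ is normalised by $x$ and $y$, since $z^x=z[z,x]$ and $z^y=z[z,y]$, and for the same reason $T/AB$ is central in $G/AB$. Thus $G/AB\cong(T/AB)\times S$, so $T/AB$ is an abelian quotient of $G$. Its order is coprime to $|G:G'|$, and hence $T=AB$. This forces $|A|=|B|=t$, and in particular
\[C_T(y)=\langle y_T\rangle.\]

By Lemma~\ref{ito}, $[x,y]$ centralises $T$, so $x$ and $y$ induce commuting automorphisms of $T$. Therefore $x$ preserves $C_T(y)$, that is, $y_T^x=y_T^{\lambda}$ for some $\lambda\in{\bf Z}_t^*$. Applying $\alpha$ gives $x_T^y=x_T^{\lambda}$. Since $x_S$ and $y_S$ act on $T$ in the same way as $x$ and $y$, the relations $(4.1)$ hold. Finally, $A=\langle y_T^{\lambda-1}\rangle$ has order $t$, which proves~(iii). \hfill$\square$

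\section{Uniqueness and enumeration}

To turn Theorem~\ref{main} into a list, we need to know which eigenvalues occur. For an $s$-isobicyclic triple ${\cal S}=(S,x_S,y_S)$, define
\[d({\cal S})=|S:\langle x_S\rangle S'|.\]
The quotient $S/\langle x_S\rangle S'$ is generated by the image of $y_S$, so $d({\cal S})$ divides $s$. The following is a uniform version of~\cite[Lemma~7.4]{Jon}.

\begin{lemma}\label{eigen}
The group $S$ has a diagonal action on $T$ with eigenvalue $\lambda\in{\bf Z}_t^*$ if and only if $\lambda^{d({\cal S})}=1$.
\end{lemma}

\noindent{\sl Proof.} The equation holds if and only if there is a homomorphism $\chi:S\to{\bf Z}_t^*$ with $\chi(x_S)=1$ and $\chi(y_S)=\lambda$. A diagonal action provides such a homomorphism by restriction to $\langle x_T\rangle$. Conversely, given $\chi$, we let $g\in S$ raise $x_T$ to the power $\chi(g)$ and $y_T$ to the power $\chi(g^{\alpha})$, where $\alpha$ interchanges $x_S$ and $y_S$. \hfill$\square$

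\begin{thm}\label{list}
Construction~B gives each isomorphism class of $n$-isobicyclic triples exactly once if one makes the following choices in all possible ways: a coprime factorisation $n=st$; an isomorphism class of $s$-isobicyclic cartesian products $\cal S$ of prime power triples; and an element $\lambda\in{\bf Z}_t^*$ such that $\lambda^{d({\cal S})}=1$ and $\lambda-1$ is a unit.
\end{thm}

\noindent{\sl Proof.} By Lemma~\ref{eigen} each choice gives a triple $(G,x,y)$, and by Theorem~\ref{main} every class arises. It remains to recover the choices from the triple. As in~\cite[Proposition~7.5]{Jon}, the commutators $[x_T,y]=x_T^{\lambda-1}$ and $[y_T,x]=y_T^{\lambda-1}$ generate $T$, so $T\leq G'$ and $G/G'\cong S/S'$. A nontrivial $p$-group has a quotient of order $p$, so the primes dividing $|G:G'|$ are precisely those dividing $s$. Thus $G$ determines $s$ and $t$. These determine $x_S,x_T,y_S$ and $y_T$ as powers of $x$ and $y$, and hence determine $\cal S$ and $\lambda$. \hfill$\square$

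\medskip

In any semidirect decomposition satisfying (i) and (ii) of Theorem~\ref{main}, each prime dividing $s$ divides $|G:G'|$. Our value of $t$ is therefore the smallest possible, so our decomposition is the one called {\sl canonical\/} in~\cite{Jon}.

Let $w(s,d)$ be the number of classes of cartesian products $\cal S$ in Theorem~\ref{list} with $d({\cal S})=d$. The factors of $\cal S$ are determined by $\cal S$, and $d({\cal S})$ is the product of their invariants. Hence $w(s,d)$ is the product of the numbers $w(p^e,p^f)$ over the primes $p$ dividing $s$, where $p^e$ and $p^f$ are the $p$-parts of $s$ and $d$, and $w(1,1)=1$.

These numbers can be read off from \S3. In a $p^e$-isobicyclic group with $e\geq 1$, the subgroup $\langle x\rangle$ lies in a normal subgroup of index $p$, so $d\geq p$. The triple $(3.1)$ has $d=p^f$, while the relation $(3.2)$ forces $d=2$. Thus $w(p^e,1)=0$, and for $1\leq f\leq e$ we have
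\[w(p^e,p^f)=\begin{cases}4&\text{if $p=2$, $f=1$ and $e\geq 3$,}\\ \phi(p^{e-f})&\text{otherwise.}\end{cases}\]

\begin{cor}
For every $n\geq 1$, the number of isomorphism classes of regular embeddings of $K_{n,n}$ is
\[\nu(n)=\sum_{\substack{st=n\\ \gcd(s,t)=1}}\;\sum_{d\mid s}\,w(s,d)\prod_{p\mid t}\bigl(\gcd(d,p-1)-1\bigr),\]
where the product is over the primes dividing $t$.
\end{cor}

\noindent{\sl Proof.} By Theorems~\ref{dictionary} and~\ref{list} we need only count the eigenvalues for given $t$ and $d$, and by the Chinese Remainder Theorem we may take $t=p^e$. Reduction from ${\bf Z}_{p^e}^*$ to ${\bf Z}_p^*$ is surjective, with a $p$-group as its kernel. Since $p$ does not divide $d$, it gives a bijection between the solutions of $\lambda^d=1$ in the two groups. There are $\gcd(d,p-1)$ of them, and $\lambda-1$ is a unit for all but one. \hfill$\square$

\medskip

This formula replaces the sums over directed graphs in~\cite[Theorems~11.1, 12.1 and~12.2]{Jon}. Even values of $t$ contribute nothing to it. For example, when $n=120$ the values $t=1,3,5$ and $15$ contribute $6,6,10$ and $10$, so $\nu(120)=32$, as in~\cite[Table~1]{Jon}.

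\begin{thebibliography}{99}

\bibitem{AFG} B.~Amberg, S.~Franciosi and F.~de Giovanni, {\sl Products of Groups}, Oxford University Press, 1992.

\bibitem{BW} N.~L.~Biggs and A.~T.~White, {\sl Permutation Groups and Combinatorial Structures}, Cambridge University Press, 1979.

\bibitem{DJKNS1} S.-F.~Du, G.~A.~Jones, J.~H.~Kwak, R.~Nedela and M.~\v Skoviera, Regular embeddings of $K_{n,n}$ where $n$ is a power of $2$. I: Metacyclic case, {\sl European J.~Combin.} 28 (2007), 1595--1609.

\bibitem{DJKNS2} S.-F.~Du, G.~A.~Jones, J.~H.~Kwak, R.~Nedela and M.~\v Skoviera, Regular embeddings of $K_{n,n}$ where $n$ is a power of $2$. II: The non-metacyclic case, {\sl European J.~Combin.} 31 (2010), 1946--1956.

\bibitem{DJKNS3} S.-F.~Du, G.~A.~Jones, J.~H.~Kwak, R.~Nedela and M.~\v Skoviera, $2$-Groups that factorise as products of cyclic groups, and regular embeddings of complete bipartite graphs, arXiv:1112.2376.

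\bibitem{Hu1} K.~Hu, A characterization of nilpotent bicyclic groups, arXiv:2505.05065.

\bibitem{Hu2} K.~Hu, Complete regular dessins: the nonmetacyclic case, arXiv:2610.22620.

\bibitem{Ito} N.~It\^o, \"Uber das Produkt von zwei abelschen Gruppen, {\sl Math.~Z.} 62 (1955), 400--401.

\bibitem{Jon} G.~A.~Jones, Regular embeddings of complete bipartite graphs: classification and enumeration, {\sl Proc.~London Math.~Soc.} (3) 101 (2010), 427--453. Numbering refers to arXiv:0911.4340.

\bibitem{JNS1} G.~A.~Jones, R.~Nedela and M.~\v Skoviera, Complete bipartite graphs with a unique regular embedding, {\sl J.~Combin.~Theory Ser.~B} 98 (2008), 241--248.

\bibitem{JNS2} G.~A.~Jones, R.~Nedela and M.~\v Skoviera, Regular embeddings of $K_{n,n}$ where $n$ is an odd prime power, {\sl European J.~Combin.} 28 (2007), 1863--1875.

\bibitem{KK} J.~H.~Kwak and Y.~S.~Kwon, Regular orientable embeddings of complete bipartite graphs, {\sl J.~Graph Theory} 50 (2005), 105--122.

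\bibitem{NSZ} R.~Nedela, M.~\v Skoviera and A.~Zlato\v s, Regular embeddings of complete bipartite graphs, {\sl Discrete Math.} 258 (2002), 379--381.

\bibitem{Wie1} H.~Wielandt, \"Uber das Produkt paarweise vertauschbarer nilpotenter Gruppen, {\sl Math.~Z.} 55 (1951), 1--7.

\bibitem{Wie2} H.~Wielandt, \"Uber Produkte von nilpotenten Gruppen, {\sl Illinois J.~Math.} 2 (1958), 611--618.

\end{thebibliography}

\end{document}
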